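\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfC}{\mathbf C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\frakU}{\mathfrak U}
\newcommand{\frakX}{\mathfrak X}
\newcommand{\frakf}{\mathfrak f}
\newcommand{\frakt}{\mathfrak t}
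\newcommand{\frakz}{\mathfrak z}
\newcommand{\wX}{{\widetilde{\mathfrak X}}}
\newcommand{\Op}{\widehat{\mathcal O}_X^+}
\newcommand{\rH}{\mathrm H}
\newcommand{\id}{\mathrm{id}}
\newcommand{\EEnd}{\underline{\operatorname{End}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Lift-independent Higgs bundles of small rank]{A short proof of the vanishing theorem for lift-independent Higgs bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\frakX$ be a smooth projective $p$-adic formal curve of genus $g\geqslant2$. Pan and Yu studied small Higgs bundles on $\frakX$ whose image under the integral $p$-adic Simpson correspondence does not depend on the lifting of $\frakX$. They showed that such a bundle is nilpotent if its rank is at most $g$, and has zero Higgs field if it is semistable of rank at most $\sqrt g+1$.

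We give a shorter and more elementary proof. A $p$-adic logarithm replaces the use of analytic families, and an observation about commutators replaces the analysis of the extremal rank. The same observation extends the vanishing to every rank less than $2\sqrt g$.
\end{abstract}

\keywords{$p$-adic Simpson correspondence; lift-independence; Higgs bundles}
\subjclass[2020]{14G22, 14F30, 14H60}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\bfC$ be a complete algebraically closed extension of $\mathbb Q_p$, with valuation ring $\calO_\bfC$ and maximal ideal $\mathfrak m$. Let $\xi$ generate the kernel of $A_{\inf}\to\calO_\bfC$, and write
\[
A_2=A_{\inf}/\xi^2,\qquad \rho=\zeta_p-1.
\]
Let $\frakX$ be a smooth projective formal curve over $\calO_\bfC$ with generic fiber $X$. We consider Higgs bundles $(\calH,\theta)$ on $\frakX$ with $\theta:\calH\to\calH\otimes\rho\widehat\Omega^1_\frakX(-1)$. Each local section $a$ of the dual sheaf $\calT=\rho^{-1}T_\frakX(1)$ gives an endomorphism $\theta(a)$ of $\calH$. If all these endomorphisms are topologically nilpotent, then $(\calH,\theta)$ is called \emph{$\frac1{p-1}$-Hitchin-small}, or \emph{small} for short. The integral $p$-adic Simpson correspondence, normalized as in \cite{PY}, reads as follows.

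\begin{theorem}[\cite{AGT,MW,AHLB}]\label{thm:simpson}
To each flat $A_2$-lifting $\wX$ of $\frakX$ is attached an equivalence $\frakS_\wX$ from small $\Op$-representations on $X_{\text{\rm pro\'et}}$ to small Higgs bundles on $\frakX$.
\end{theorem}

Pan and Yu \cite{PY} call a small Higgs bundle \emph{integrally lift-independent} when the isomorphism class of $\frakS_\wX^{-1}(\calH,\theta)$ is the same for all $\wX$. They asked whether this forces $\theta=0$, and found that it does for semistable bundles of small rank, though not in general.

\subsection{Main results}
The purpose of this paper is to give a simple proof of their main theorem.

\begin{theorem}[{Pan--Yu \cite[Theorem 1.3]{PY}}]\label{thm:main}
Suppose that $\frakX$ has genus $g\geqslant2$, and let $(\calH,\theta)$ be a small Higgs bundle of rank $r\geqslant1$ on $\frakX$.
\begin{enumerate}
\item When $r\leqslant g$, integral lift-independence implies $\theta^r=0$.
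\item When $r\leqslant\sqrt g+1$ and the generic fiber of $(\calH,\theta)$ is semistable, integral lift-independence is equivalent to $\theta=0$.
\end{enumerate}
\end{theorem}

One further lemma on matrices nearly doubles the range of the second assertion.

\begin{theorem}\label{thm:wider}
Theorem \ref{thm:main}(2) remains true for all $r<2\sqrt g$.
\end{theorem}

As in \cite{PY}, the proof passes through a linear condition. A Higgs bundle on $X$ is \emph{cohomologically lift-independent} if the map
\[
\rH^1(\theta):\rH^1(X,T_X)\longrightarrow\rH^1(X,\calZ),\qquad \calZ=\EEnd(\calH,\theta),
\]
vanishes, where $\calZ$ is the sheaf of endomorphisms commuting with $\theta$. Our two simplifications both come from the fact that $\theta(T_X)$ is \emph{central} in $\calZ$.

\emph{Logarithms.} Integral lift-independence makes the cocycle $\exp(\rho\theta(a))$ a multiplicative coboundary $u_2u_1^{-1}$. By centrality $u_1$ and $u_2$ commute. After normalizing their eigenvalues we can therefore take logarithms, which exhibits $\theta(a)$ as an additive coboundary. The proofs in \cite[Theorem 2.20]{PY} and in the rational sequel \cite[Theorem 3.9]{PY2} instead construct a family over a disc, trivialize it using Grauert's theorem in rigid geometry, and differentiate.

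\emph{Commutators.} If $\theta\ne0$ and $\rH^1(\theta)=0$, then $\calZ/\theta(T_X)$ has many global sections. By centrality the commutator of two of them is a global section of $\calZ$. In the semistable case this produces a Lie algebra of $r\times r$ matrices whose abelianization has dimension at least $g+1$, and the rest is linear algebra. The extremal case $g=(r-1)^2$, which \cite{PY} settles with Clifford's theorem and a comparison of Jordan--H\"older filtrations, comes down to the identity $[E_{12},E_{23}]=E_{13}$.

\begin{remark}
The other ingredients are known, and we include their proofs. The twisting formula of Lemma \ref{lem:twist} goes back to Faltings \cite{Faltings}; see also \cite{AGT2} and \cite[Lemma 2.12]{PY}. The proof of Theorem \ref{thm:nilpotent} is a condensed form of Pan and Yu's argument with Weierstrass points. The count of sections in the first half of the proof of Proposition \ref{prop:lie} is also theirs. Related estimates occur in Landesman--Litt \cite{LL}, who obtain the rank bound $2\sqrt{g+1}$ for variations of Hodge structure on general curves, and in Hu--Sun--Zuo \cite[Theorem G]{HSZ}, who treat polystable Higgs bundles over $\mathbb C$ with $g>(r-1)^2$. Lemma \ref{lem:degree} is deduced in \cite{PY} from Simpson's tensor product theorem \cite[Corollary 3.8]{Simpson}. We avoid that theorem by using the standard argument behind Miyaoka's criterion for semistability \cite{Miyaoka}.
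\end{remark}

\subsection{Structure of the paper}
Section \ref{sec:log} contains the $p$-adic part of the argument. Section \ref{sec:curves} concerns algebraic curves and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:wider} is needed only for Theorem \ref{thm:wider}.

\section*{Notations and Conventions}
Curves have geometrically connected fibers. On generic fibers we trivialize Tate twists, and we use rigid GAGA to regard $X$ and its coherent sheaves as algebraic. A Higgs bundle is semistable if no nonzero $\theta$-stable subsheaf has larger slope $\mu=\deg/\rk$. We write $h^i(\calF)=\dim\rH^i(X,\calF)$, and $E_{ij}$ denotes a matrix unit.

\section{From Integral to Cohomological Lift-Independence}\label{sec:log}

In this section we compute the effect of regluing a lifting, and then take the logarithm of the result. Cover $\frakX$ by two affine opens $\frakU_1,\frakU_2$, for instance the complements of two distinct closed points, and let $\frakU_{12}$ be their intersection. Smooth affine formal schemes lift to $A_2$ uniquely up to isomorphism, so $\frakX$ has a flat lifting $\wX$, which we fix. Its local automorphisms are the maps $\id+a$, where $a$ is a section of $T_\frakX\otimes\xi A_2=\calT$.

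\subsection{Review of the correspondence}
We recall the construction from \cite[\S2]{Wang} and \cite[\S2.1]{MW}. The sheaf $\calE^+=\rho\,\rH^{-1}(\widehat{\mathbb L}_{\Op/\calO_\wX})(-1)$ sits in the integral Faltings extension
\[
0\longrightarrow\Op\cdot e\longrightarrow\calE^+\xrightarrow{\ y\mapsto\bar y\ }\Op\otimes\rho\widehat\Omega^1_\frakX(-1)\longrightarrow0 .
\]
The period sheaf $\calB=\calO\widehat{\mathbb C}^+_{\rm pd}$ is obtained from the divided power algebra of $\calE^+$ by setting $e^{[n]}=\rho^n/n!$ and completing $p$-adically. It carries the Higgs field $\nabla(y^{[n]})=y^{[n-1]}\otimes\bar y$, whose kernel is $\Op$, and
\begin{equation}\label{eq:functor}
\frakS_\wX^{-1}(\calH,\theta)=(\calH\otimes\calB)^{\theta\otimes1+1\otimes\nabla=0}.
\end{equation}
These constructions are local and functorial in the lifting. Note also that $\rho^n/n!\in\rho\calO_\bfC$ for $n\geqslant1$. Hence $\exp(\rho b)$ converges for any topologically nilpotent endomorphism $b$, and is congruent to $1$ modulo $\rho$.

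\begin{lemma}\label{lem:twist}
Let $(\calH,\theta)$ be small and let $a\in\calT(\frakU_{12})$. Let $(\calH_a,\theta)$ be obtained by gluing the restrictions of $(\calH,\theta)$ to $\frakU_1$ and $\frakU_2$ along $\exp(\rho\theta(a))$. Then there is a flat lifting $\wX_a$ such that
\[
\frakS^{-1}_{\wX_a}(\calH_a,\theta)\cong\frakS^{-1}_{\wX}(\calH,\theta).
\]
\end{lemma}

\begin{proof}
We first determine how $\id+a$ acts on $\calE^+$ over $\frakU_{12}$. It acts trivially on both ends of the Faltings extension. Locally, choose an $A_2$-homomorphism $\sigma:\calO_\wX\to\mathbb A_{\inf}/\xi^2$ lifting $\calO_\frakX\to\Op$. It makes $\mathbb A_{\inf}/\xi^2$ a square-zero extension of the $\calO_\wX$-algebra $\Op$, and the class of this extension gives a retraction $\calE^+\to\Op\cdot e$. Composing $\sigma$ with $\id+a$ changes $\sigma$ by the derivation $a$, so it changes the retraction by $y\mapsto\pm\langle a,\bar y\rangle e$, with a sign depending only on conventions \cite[III.1.2]{Illusie}. Thus one of the automorphisms $\id\pm a$ acts by $y\mapsto y+\langle a,\bar y\rangle e$. Let $\wX_a$ be the result of regluing $\wX$ along this automorphism.

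The induced automorphism of $\calB$ is the translation $y\mapsto y+\rho\langle a,\bar y\rangle$, which equals $\exp(\rho\nabla(a))$ by Taylor's formula. So the tensor product of $\calH_a$ with the period sheaf of $\wX_a$ is $\calH\otimes\calB$ reglued along
\[
\exp\bigl(\rho(\theta(a)\otimes1+1\otimes\nabla(a))\bigr).
\]
This operator is the identity on the subsheaf \eqref{eq:functor}.
\end{proof}

\subsection{Taking logarithms}

\begin{theorem}\label{thm:comparison}
The generic fiber of an integrally lift-independent small Higgs bundle $(\calH,\theta)$ is cohomologically lift-independent.
\end{theorem}

\begin{proof}
Let $a\in\calT(\frakU_{12})$. By Lemma \ref{lem:twist} and the hypothesis, $(\calH_a,\theta)$ and $(\calH,\theta)$ have isomorphic images under the equivalence $\frakS^{-1}_{\wX_a}$, so they are isomorphic. This means that there are automorphisms $u_i$ of $(\calH,\theta)|_{\frakU_i}$ with
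\begin{equation}\label{eq:coboundary}
u_2=\exp(\rho\theta(a))\,u_1\qquad\text{on }\frakU_{12}.
\end{equation}
In particular, $u_1$ and $u_2$ commute on $\frakU_{12}$ and are congruent modulo $\rho$.

We claim that $u_i-1$ can be taken topologically nilpotent. On the special fiber of $\frakX$, the $u_i$ glue to an automorphism of a vector bundle on a smooth projective curve, so its characteristic polynomial has constant coefficients. Lift the distinct roots to $\lambda_1,\dots,\lambda_m\in\calO_\bfC^\times$ and put $P(w)=\prod_j(w-\lambda_j)$. By Cayley--Hamilton, $P(u_i)^{\rk\calH}$ is divisible by an element of $\mathfrak m$, so $P(u_i)$ is topologically nilpotent. Let $M$ be the module of sections of $\calH$ over an affine open of $\frakU_i$. The factors $w-\lambda_j$ are pairwise comaximal in $\calO_\bfC[w]$, so the Chinese remainder theorem, applied modulo each power of $p$, gives
\[
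M=\bigoplus_jM_j,\qquad M_j=\{v\in M:(u_i-\lambda_j)^nv\to0\}.
\]
The submodules $M_j$ are $\theta$-stable and compatible with restriction. Over $\frakU_{12}$ they are the same for $i=1,2$, because $u_2-u_1$ is divisible by $\rho$ and commutes with $u_1$. Hence multiplication by $\lambda_j$ on $M_j$ defines a global automorphism $s$ of $(\calH,\theta)$. Replacing $u_i$ by $u_is^{-1}$ preserves \eqref{eq:coboundary} and proves the claim.

The series $\log u_i$ now converges to a section of $\calZ$ over the generic fiber of $\frakU_i$. Since $\theta(a)$ commutes with $u_1$, equation \eqref{eq:coboundary} gives
\[
\rho\,\theta(a)=\log u_2-\log u_1 .
\]
So $\rH^1(\theta)$ kills the \v Cech class of $a$. These classes span $\rH^1(X,T_X)$, which is a quotient of $\calT(\frakU_{12})[1/p]$ because the generic fibers of $\frakU_1,\frakU_2$ form an affinoid cover of $X$.
\end{proof}

\section{Cohomological Lift-Independence Forces Vanishing in Small Rank}\label{sec:curves}

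In this section $X$ may be any smooth projective curve of genus $g\geqslant2$ over an algebraically closed field $K$ of characteristic zero. Let $(\calH,\theta)$ be a Higgs bundle of rank $r\geqslant1$ on $X$, and put $\calZ=\EEnd(\calH,\theta)$.

\subsection{Nilpotence}

\begin{theorem}\label{thm:nilpotent}
If $\rH^1(\theta)=0$ and $r\leqslant g$, then $\theta^r=0$.
\end{theorem}

\begin{proof}
Let $x$ be a closed point outside the finite set of Weierstrass points, so that $\rH^0(X,\calO_X(gx))=K$. Let $z$ be a local coordinate at $x$. The polar part $z^{-1}\partial_z$ defines a class in $\rH^1(X,T_X)$. Its image under $\rH^1(\theta)$ is zero, so $z^{-1}\theta(\partial_z)$ is the polar part of a global section $\Phi$ of $\calZ\otimes\calO_X(x)$. For $1\leqslant m\leqslant r$, the function $\tr(\wedge^m\Phi)$ lies in $\rH^0(X,\calO_X(mx))=K$, so $\tr(\wedge^m(z\Phi))$ vanishes at $x$. The value of $z\Phi$ at $x$ is that of $\theta(\partial_z)$. By Cayley--Hamilton, $\theta^r$ vanishes at every such $x$, and hence everywhere.
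\end{proof}

\subsection{Vanishing in the semistable case}

\begin{theorem}\label{thm:vanishing}
If $(\calH,\theta)$ is semistable, $\rH^1(\theta)=0$ and $r\leqslant\sqrt g+1$, then $\theta=0$.
\end{theorem}

Granting this for a moment, we obtain the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\theta=0$, then \eqref{eq:functor} equals $\calH\otimes\Op$ for every lifting. The remaining assertions hold on the generic fiber by Theorems \ref{thm:comparison}, \ref{thm:nilpotent} and \ref{thm:vanishing}. They hold on $\frakX$ because vector bundles on $\frakX$ have no $p$-torsion.
\end{proof}

Semistability enters only through the next lemma.

\begin{lemma}\label{lem:degree}
If $(\calH,\theta)$ is semistable, then $\calZ$ has no coherent subsheaf of positive degree.
\end{lemma}

\begin{proof}
Suppose that $\calF\subset\calZ$ has rank $n$ and positive degree. On the projective bundle of lines in $\calF$ we have $(\calO(1)^n)=-\deg\calF<0$. By Kleiman's theorem \cite[Theorem 1.4.9]{Lazarsfeld}, a nef line bundle on a projective variety has nonnegative top self-intersection. So $\calO(1)$ is negative on some irreducible curve, which cannot lie in a fiber. Normalizing this curve and taking a Galois closure, we get a finite Galois cover $f:Y\to X$, possibly ramified, and a line bundle $\calL\subset f^*\calF$ of positive degree.

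The bundle $f^*\calH$, with its $f^*\Omega^1_X$-valued field $f^*\theta$, is semistable. Indeed, its maximal destabilizing subbundle is Galois invariant by uniqueness, so by descent at the generic point it comes from a $\theta$-stable subbundle of $\calH$. Now $\calL\subset f^*\calZ$ gives a nonzero map $\calL\otimes f^*\calH\to f^*\calH$ commuting with $f^*\theta$. Its image has slope at least $\deg\calL+\mu(f^*\calH)$ and at most $\mu(f^*\calH)$, a contradiction.
\end{proof}

Let $\frakz\subset\mathfrak{gl}_r(K(X))$ be the stalk of $\calZ$ at the generic point. It is the centralizer of the matrix $A=\theta(\partial)$, for any nonzero rational vector field $\partial$.

\begin{proposition}\label{prop:lie}
Suppose that $(\calH,\theta)$ is semistable, $\rH^1(\theta)=0$ and $\theta\neq0$. Then $\frakz$ has a Lie subalgebra $\frakf$ over $K(X)$ with
\[
\dim\frakf/[\frakf,\frakf]\geqslant g+1 .
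\]
\end{proposition}

\begin{proof}
The map $\theta:T_X\to\calZ$ is injective. Let $\calQ$ be its cokernel. Since $h^0(T_X)=0$, $h^1(T_X)=3g-3$ and $\rH^1(\theta)=0$, we have
\[
h^0(\calQ)=h^0(\calZ)+3g-3 .
\]
Let $\calG\subset\calQ$ be the subsheaf generated by global sections, $\calF\subset\calZ$ its preimage, and $\frakf$ the generic stalk of $\calF$. Put $n=\rk\calG=\dim\frakf-1$. Lemma \ref{lem:degree} gives $\deg\calG=\deg\calF+2g-2\leqslant2g-2$. A choice of $n$ generically independent global sections embeds $\calO_X^{\oplus n}$ in $\calG$, with torsion cokernel of length $\deg\calG$. Thus $h^0(\calQ)=h^0(\calG)\leqslant n+2g-2$, that is,
\begin{equation}\label{eq:count}
\dim\frakf\geqslant g+h^0(\calZ).
\end{equation}

Because $\theta(T_X)$ is central in $\calZ$, the commutator descends to an $\calO_X$-bilinear map $\calQ\times\calQ\to\calZ$. It sends two global sections of $\calQ$ to a global section of $\calZ$ of trace zero. As $\calG$ is globally generated, $[\frakf,\frakf]$ is spanned over $K(X)$ by such sections. All global sections of $\calZ$ lie in $\calF$, so $\frakf$ is a Lie subalgebra. The identity has nonzero trace, so
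\[
\dim[\frakf,\frakf]\leqslant h^0(\calZ)-1 .
\]
Subtracting this from \eqref{eq:count} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Suppose that $\theta\ne0$. By Proposition \ref{prop:lie},
\begin{equation}\label{eq:chain}
(r-1)^2+1\leqslant g+1\leqslant\dim\frakf/[\frakf,\frakf]\leqslant\dim\frakz .
\end{equation}
Since $r\leqslant\sqrt g+1<g+1$, Theorem \ref{thm:nilpotent} shows that $A$ is nilpotent. Being nonzero, it has $k\leqslant r-1$ Jordan blocks. An element of $\frakz$ is determined by its values on one cyclic vector from each block, so $\dim\frakz\leqslant kr$. As $(r-2)r<(r-1)^2+1$, we must have $k=r-1$. Then $r-2$ of the cyclic vectors lie in $\ker A$, which has dimension $r-1$ and is preserved by $\frakz$. Hence
\[
\dim\frakz\leqslant r+(r-2)(r-1)=(r-1)^2+1 .
\]
So equality holds throughout \eqref{eq:chain}. Therefore $\frakz=\frakf$ is abelian, and $r\geqslant3$ because $(r-1)^2=g\geqslant2$. But $A=E_{13}$ in a suitable basis, and then $\frakz$ contains the noncommuting matrices $E_{12}$ and $E_{23}$.
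\end{proof}

\section{Vanishing Holds in a Wider Range of Ranks}\label{sec:wider}

Proposition \ref{prop:lie} gives more when combined with the following lemma. For abelian $\frakf$ the lemma is Schur's theorem on commuting matrices \cite{Schur}, and an analogue for $p$-groups is due to Patterson \cite{Patterson}. The reduction to root vectors is a standard device, and we claim no novelty for the statement.

\begin{lemma}\label{lem:schur}
Over a field of characteristic zero, every Lie subalgebra $\frakf\subset\mathfrak{gl}_r$ satisfies $\dim\frakf/[\frakf,\frakf]\leqslant r^2/4+1$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. The subalgebras $\frakf'$ with $\dim\frakf'=\dim\frakf$ and $\dim[\frakf',\frakf']\leqslant\dim[\frakf,\frakf]$ form a nonempty closed subset of a Grassmannian. By Borel's fixed point theorem, one of them is normalized by the diagonal torus, and we replace $\frakf$ by it. Then $\frakf$ is spanned by a space $\frakt$ of diagonal matrices and some of the $E_{ij}$ with $i\neq j$.

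On the vertex set $\{1,\dots,r\}$, draw an arrow $i\to j$ when $i\ne j$ and $E_{ij}\in\frakf\smallsetminus[\frakf,\frakf]$. If there are $N$ arrows, then $\dim\frakf/[\frakf,\frakf]\leqslant N+\dim\frakt$. Given an arrow $i\to j$, the relation $[t,E_{ij}]=(t_i-t_j)E_{ij}$ forces $t_i=t_j$ for all $t\in\frakt$. Hence $\dim\frakt$ is at most the number $c$ of connected components of the graph. It also follows that $E_{ji}\notin\frakf$, since otherwise $E_{ii}-E_{jj}\in\frakt$. In particular, there are no opposite arrows.

There are no triangles either. A triangle would contain a path $i\to j\to k$, so $E_{ik}\in[\frakf,\frakf]$, which excludes both $i\to k$ and $k\to i$. Connecting the components by $c-1$ further edges creates no triangle. By Mantel's theorem \cite{Mantel}, a triangle-free graph on $r$ vertices has at most $r^2/4$ edges. Thus $N+c-1\leqslant r^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wider}]
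We have seen that $\theta=0$ implies integral lift-independence. Conversely, let $(\calH,\theta)$ be integrally lift-independent, with semistable generic fiber and $\theta\ne0$. Theorem \ref{thm:comparison}, Proposition \ref{prop:lie} and Lemma \ref{lem:schur} give $g+1\leqslant r^2/4+1$, so $r\geqslant2\sqrt g$.
\end{proof}

\end{document}
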